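\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KL}{D_{\textnormal{KL}}}
\newcommand{\VKL}{V_{\textnormal{KL}}}
\newcommand{\Qg}{\mathsf{Q}_{\chi^{2}_{\bm{\lambda},k-1}}}
\newcommand{\Qginv}{\mathsf{Q}^{-1}_{\chi^{2}_{\bm{\lambda},k-1}}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{On the Second-Order Asymptotics of Divergence Tests:\\ A Short Proof and the Third-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
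Suppose that $n$ independent observations on an alphabet of size $k$ are drawn either from a known distribution $P$ or from an unknown distribution $Q$. A divergence test decides for $P$ when a chosen divergence between the empirical distribution and $P$ is small; the Kullback-Leibler divergence gives the Hoeffding test. Harsha, Ravi, and Koch determined the first and second-order terms of the type-II error of these tests at a fixed type-I error. This paper gives a short proof of their theorem that uses only Stirling's formula and elementary calculus. Both error probabilities are written as integrals over one set, which is nearly an ellipsoid, so achievability and converse follow from the same two-sided estimate. The proof also sharpens the theorem: for every divergence, the remainder equals $\frac{k}{4}\ln n+O(1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $Z^n$ be a sequence of independent and identically distributed (i.i.d.) random variables on an alphabet with $k$ letters, and suppose we must decide whether their distribution is $P$ or $Q$. If only $P$ is known, it is natural to compare $P$ with the type (empirical distribution) $P_{Z^n}$. The \emph{Hoeffding test} \cite{H65} makes this comparison with the Kullback-Leibler (KL) divergence $\KL(T\|P)\triangleq\sum_{i=1}^k T_i\ln(T_i/P_i)$. A \emph{divergence test} makes it with an arbitrary divergence $D$, deciding for $P$ exactly when $D(P_{Z^n}\|P)$ is below a threshold.

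The quantity of interest is the smallest type-II error $\beta_n$ compatible with a type-I error of at most $\epsilon$. The benchmark is the Neyman-Pearson test, which uses both $P$ and $Q$ and attains \cite{S62}, \cite[Prop.~2.3]{T14}
\begin{equation}
-\ln\beta_n=n\KL(P\|Q)-\sqrt{n\VKL(P\|Q)}\,\mathsf{Q}_{\mathcal N}^{-1}(\epsilon)+\tfrac12\ln n+O(1).
\end{equation}
Here, $\VKL(P\|Q)$ is the variance of $\ln(P(Z)/Q(Z))$ for $Z\sim P$, and $\mathsf{Q}_{\mathcal N}$ is the standard Normal tail probability. For divergence tests, the main theorem of Harsha, Ravi, and Koch \cite{HRK24} states that
\begin{equation}
-\ln\beta_n=n\KL(P\|Q)-\sqrt{n}\sqrt{\bc^{\tr}\bA^{-1}\bc}\sqrt{\Qginv(\epsilon)}+O(\max\{\delta_n\sqrt n,\ln n\}).
\label{eq:HRK}
\end{equation}
The matrix $\bA$, the vector $\bc$, and the generalized chi-square tail probability $\Qg$ are defined in Sections~\ref{sec:model} and~\ref{sec:results}. The positive sequence $\delta_n\to0$ bounds the error in approximating the tail probability of $nD(P_{Z^n}\|P)$ under $P$ by $\Qg$.

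In this paper, we give a short, self-contained proof of \eqref{eq:HRK}, which at the same time identifies its remainder up to a bounded term.

\subsection{Related Work}
Hoeffding \cite{H65} showed that his test attains the first-order term $\KL(P\|Q)$. A streamlined proof of this first-order result was recently given by Grootveld, Chen, and Gandikota \cite{GCG26}. The second-order term was obtained in \cite{HRK22} for a class of invariant divergences and in \cite{HRK24} for all divergences. The latter paper notes that Watanabe presented the case of the Hoeffding test in a talk in 2018.

The proof in \cite{HRK24} comprises eight lemmas and five appendices. It derives the limit law of the test statistic from the central limit theorem and a stochastic Taylor expansion. It then bounds $\beta_n$ from above by counting types and solving a constrained minimization, and from below by constructing an accepted type close to the minimizer. The same plan is followed in \cite{HRK22} and in the recent extension to two-sample tests \cite{HRK26}. We keep one idea from this plan, namely, that a small divergence ball lies between two nearby ellipsoids, and we reprove it below.

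Our other ingredients are classical. The local Normal approximation of multinomial probabilities has long been used to study the \emph{type-I} error of goodness-of-fit tests; see Yarnold \cite{Y72} and Siotani and Fujikoshi \cite{SF84}. Spreading each multinomial probability over a cube is the continuity correction used, e.g., by Carter \cite{C02} and Ouimet \cite{O21}. Changing measure from $Q$ to $P$ is the standard route to the expansion of the Neyman-Pearson test \cite{S62}. That the curvature of a set affects the polynomial factor of its probability is familiar from sharp large deviations \cite{I95}.

\subsection{Contributions and Outline}
This paper makes two contributions:
\begin{enumerate}
\item We deduce both directions of \eqref{eq:HRK} from one estimate (Lemma~\ref{lem:errors}). After each type is spread over a cube, the two error probabilities become integrals over the same set, and an integral of a positive function can be bounded from both sides by bounding its domain. Consequently, there is no minimization to solve and no type to construct, and we need neither the central limit theorem nor the bounds of the method of types.
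\item We show that the remainder in \eqref{eq:HRK} is $\frac k4\ln n+O(1)$ for every divergence (Theorem~\ref{thm:main}). In \cite{HRK24}, the remainder is $o(\sqrt n)$ in general, and it is reduced to $O(\ln n)$ for the KL divergence, the $\alpha$-divergences, and the squared Mahalanobis distance by invoking known convergence rates. We are not aware of an earlier statement of the term $\frac k4\ln n$.
\end{enumerate}

Section~\ref{sec:model} contains the definitions and Section~\ref{sec:results} the results. The proof is in Section~\ref{sec:proof}, with two short computations placed in the appendices. Section~\ref{sec:conclusion} concludes the paper.

\subsection{Notation}
For a vector $T=(T_1,\ldots,T_k)^{\tr}$, the boldface letter $\mathbf T=(T_1,\ldots,T_{k-1})^{\tr}$ stands for its first $k-1$ components. The Euclidean norm is $\|\cdot\|_2$. Unless stated otherwise, order notation refers to $n\to\infty$. The implied constants may depend on $D$, $P$, $Q$, $\epsilon$, and on any bounded set over which a variable is said to range, but not on the variable itself.

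\section{Divergence and Divergence Test}
\label{sec:model}

\subsection{Problem Setting}
Let $\mathcal Z$ be an alphabet of size $k\geq2$. We write $\overline{\mathcal P}(\mathcal Z)$ for the set of distributions on $\mathcal Z$ and $\mathcal P(\mathcal Z)$ for the subset of those whose components are all positive; the remaining distributions form the \emph{boundary}. Fix two distinct distributions $P,Q\in\mathcal P(\mathcal Z)$. The observations $Z^n$ have law $P^n$ under the null hypothesis and $Q^n$ under the alternative.

Define the vector $\bc\in\mathbb R^{k-1}$ and the positive-definite matrix $\bS\in\mathbb R^{(k-1)\times(k-1)}$ by
\begin{equation}
c_i\triangleq\ln\frac{P_i}{Q_i}-\ln\frac{P_k}{Q_k},\qquad
\bS\triangleq\operatorname{diag}\Bigl(\frac1{P_1},\ldots,\frac1{P_{k-1}}\Bigr)+\frac1{P_k}\mathbf 1\mathbf 1^{\tr}
\end{equation}
where $\mathbf 1$ is the all-one vector. Since $P\neq Q$, we have $\bc\neq\mathbf 0$. Every sequence $z^n$ of type $T$ satisfies
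\begin{equation}
\ln\frac{P^n(z^n)}{Q^n(z^n)}=n\sum_{i=1}^kT_i\ln\frac{P_i}{Q_i}=n\KL(P\|Q)+n\,\bc^{\tr}(\mathbf T-\mathbf P).
\label{eq:llr}
\end{equation}

\subsection{Divergence}
We use the same class of divergences as \cite{HRK24}.

\begin{definition}
\label{def:div}
A \emph{divergence} is a smooth function $D$ on $\mathcal P(\mathcal Z)\times\mathcal P(\mathcal Z)$ with the following properties for every $R\in\mathcal P(\mathcal Z)$:
\begin{enumerate}
\item $D(T\|R)\geq0$ for all $T\in\mathcal P(\mathcal Z)$.
\item $D(T\|R)$ vanishes precisely at $T=R$.
\item There is a symmetric positive-definite matrix $\bA_{D,\mathbf R}$ such that, as $T\to R$,
\begin{equation}
D(T\|R)=(\mathbf T-\mathbf R)^{\tr}\bA_{D,\mathbf R}(\mathbf T-\mathbf R)+O(\|\mathbf T-\mathbf R\|_2^3).
\label{eq:taylor}
\end{equation}
\item $\liminf_{j\to\infty}D(T^{(j)}\|R)>0$ whenever $T^{(j)}\in\mathcal P(\mathcal Z)$ converges to a point of the boundary.
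\end{enumerate}
\end{definition}

We abbreviate $\bA\triangleq\bA_{D,\mathbf P}$ and $\gamma\triangleq\sqrt{\bc^{\tr}\bA^{-1}\bc}>0$.

\begin{remark}
A type may lie on the boundary, where Definition~\ref{def:div} assigns no value to $D(\cdot\|P)$. We set $D(T\|P)=\infty$ there, so such types are rejected, as is implicit in \cite{HRK24}. The proof only uses that the boundary values are bounded away from zero. By the fourth property, it therefore also covers the continuous extension of $D(\cdot\|P)$ whenever one exists, as it does for $\KL$.
\end{remark}

\subsection{Divergence Test}
The \emph{divergence test} with threshold $r>0$ accepts the null hypothesis if, and only if, $D(P_{Z^n}\|P)<r$. Its type-I and type-II errors are
\begin{equation}
\alpha_n(r)\triangleq P^n\bigl(D(P_{Z^n}\|P)\geq r\bigr),\qquad
\beta_n(r)\triangleq Q^n\bigl(D(P_{Z^n}\|P)<r\bigr).
\end{equation}
Clearly, $\alpha_n(r)$ is nonincreasing and $\beta_n(r)$ is nondecreasing in $r$.

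\section{Second-Order Asymptotics of Divergence Tests}
\label{sec:results}
The results are expressed in terms of the following distribution.

\begin{definition}
Let $\bm\lambda=(\lambda_1,\ldots,\lambda_{k-1})^{\tr}$ list the eigenvalues of $\bS^{-1/2}\bA\bS^{-1/2}$, and let $Y_1,\ldots,Y_{k-1}$ be independent standard Normal random variables. The law of $\sum_i\lambda_iY_i^2$ is the \emph{generalized chi-square distribution}, and its tail probability is denoted by $\Qg$.
\end{definition}

Let $\phi$ be the density of $\mathcal N(\mathbf 0,\bS^{-1})$, and let $\mathcal E(t)\triangleq\{\bw\in\mathbb R^{k-1}\colon\bw^{\tr}\bA\bw<t\}$. Substituting $\bw=\bS^{-1/2}\mathbf y$ and diagonalizing $\bS^{-1/2}\bA\bS^{-1/2}$ gives
\begin{equation}
\int_{\mathcal E(t)}\phi(\bw)\dd\bw=1-\Qg(t),\quad t>0.
\label{eq:gauss}
\end{equation}
Because $\phi$ is continuous and positive, writing this integral in polar coordinates for $\bA^{1/2}\bw$ shows that $\Qg$ has a continuous and strictly negative derivative on $(0,\infty)$.

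Our key lemma evaluates both errors for thresholds of order $1/n$.

\begin{lemma}
\label{lem:errors}
Let $\mathcal S\subset(0,\infty)$ be a compact interval. Then, uniformly in $s\in\mathcal S$,
\begin{align}
\alpha_n(s/n)&=\Qg(s)+O(n^{-1/2})\label{eq:alpha}\\
-\ln\beta_n(s/n)&=n\KL(P\|Q)-\gamma\sqrt{ns}+\frac k4\ln n+O(1).\label{eq:beta}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Section~\ref{sub:lemma}.
\end{IEEEproof}

Choosing $s$ so that the type-I error is close to $\epsilon$ yields the main result.

\begin{theorem}
\label{thm:main}
Let $D$ be a divergence, let $P,Q\in\mathcal P(\mathcal Z)$ be distinct, and let $0<\epsilon<1$. Define
\begin{equation}
B_n\triangleq n\KL(P\|Q)-\sqrt n\sqrt{\bc^{\tr}\bA^{-1}\bc}\sqrt{\Qginv(\epsilon)}+\frac k4\ln n.
\end{equation}
There is a constant $K$ such that the following holds for all sufficiently large $n$:
\begin{enumerate}
\item Some threshold $r_n>0$, which does not depend on $Q$, satisfies $\alpha_n(r_n)\leq\epsilon$ and $-\ln\beta_n(r_n)\geq B_n-K$.
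\item Every threshold $r_n>0$ with $\alpha_n(r_n)\leq\epsilon$ satisfies $-\ln\beta_n(r_n)\leq B_n+K$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sub:part1} and~\ref{sub:part2}.
\end{IEEEproof}

\begin{remark}
For any positive sequence $\{\delta_n\}$, we have $\frac k4\ln n\pm K=O(\max\{\delta_n\sqrt n,\ln n\})$. Hence, Parts~1 and~2 imply the achievability and converse parts of the main theorem of \cite{HRK24}, i.e., \eqref{eq:HRK}, under the same hypotheses.
\end{remark}

The expansion takes a simpler form for invariant divergences, for which $\bA$ is a multiple of $\bS$.

\begin{corollary}
If $\bA=\eta\bS$ for some $\eta>0$, as is the case for the Hoeffding test, then
\begin{equation}
\sup_{r\colon\alpha_n(r)\leq\epsilon}-\ln\beta_n(r)=n\KL(P\|Q)-\sqrt{n\VKL(P\|Q)\,\mathsf Q^{-1}_{\chi^2_{k-1}}(\epsilon)}+\frac k4\ln n+O(1)
\end{equation}
where $\mathsf Q_{\chi^2_{k-1}}$ is the chi-square tail probability with $k-1$ degrees of freedom.
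\end{corollary}
\begin{IEEEproof}
All $\lambda_i$ equal $\eta$, so $\Qginv(\epsilon)=\eta\,\mathsf Q^{-1}_{\chi^2_{k-1}}(\epsilon)$. The matrix $\bS^{-1}=\operatorname{diag}(\mathbf P)-\mathbf P\mathbf P^{\tr}$ is the covariance matrix of the type of a single observation. Thus, \eqref{eq:llr} with $n=1$ gives $\VKL(P\|Q)=\bc^{\tr}\bS^{-1}\bc=\eta\gamma^2$. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Throughout this section, $n$ is sufficiently large.

\subsection{Proof of Lemma~\ref{lem:errors}}
\label{sub:lemma}

\subsubsection{The errors as integrals}
For $\bw\in\mathbb R^{k-1}$, define the vector $T^{\bw}\in\mathbb R^k$ by
\begin{equation}
T_i^{\bw}\triangleq\frac1n\bigl\lfloor nP_i+\sqrt n\,w_i\bigr\rfloor,\quad i=1,\ldots,k-1,\qquad T_k^{\bw}\triangleq1-\sum_{i=1}^{k-1}T_i^{\bw}.
\end{equation}
Uniformly on $\mathbb R^{k-1}$,
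\begin{equation}
\sqrt n\,(\mathbf T^{\bw}-\mathbf P)=\bw+O(n^{-1/2}).
\label{eq:round}
\end{equation}
Let $\mathcal W_n(s)$ be the set of all $\bw$ for which $T^{\bw}$ is a type with $nD(T^{\bw}\|P)<s$. For each type $T$, the set $\{\bw\colon T^{\bw}=T\}$ is a cube of volume $n^{-(k-1)/2}$. Therefore,
\begin{equation}
1-\alpha_n(s/n)=\int_{\mathcal W_n(s)}p_n(\bw)\dd\bw,\qquad
\beta_n(s/n)=\int_{\mathcal W_n(s)}q_n(\bw)\dd\bw
\label{eq:integrals}
\end{equation}
where $p_n(\bw)\triangleq n^{(k-1)/2}P^n(P_{Z^n}=T^{\bw})$ and $q_n(\bw)\triangleq n^{(k-1)/2}Q^n(P_{Z^n}=T^{\bw})$.

\subsubsection{The integrands}
Let $\bw$ range over a fixed bounded set. Then $T^{\bw}=P+O(n^{-1/2})$ is a type with positive components, and
\begin{align}
nD(T^{\bw}\|P)&=\bw^{\tr}\bA\bw+O(n^{-1/2})\label{eq:locD}\\
p_n(\bw)&=\phi(\bw)\bigl(1+O(n^{-1/2})\bigr)\label{eq:locp}\\
q_n(\bw)&=\exp\bigl\{-n\KL(P\|Q)-\sqrt n\,\bc^{\tr}\bw+O(1)\bigr\}.\label{eq:locq}
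\end{align}
Indeed, \eqref{eq:locD} follows from \eqref{eq:taylor} and \eqref{eq:round}, and \eqref{eq:locp} follows from Stirling's formula (Appendix~\ref{app:stirling}). Since \eqref{eq:locp} implies that $\ln p_n(\bw)=O(1)$, we obtain \eqref{eq:locq} from \eqref{eq:llr} and \eqref{eq:round}.

\subsubsection{The domain}
There is a $\kappa>0$ such that
\begin{equation}
D(T\|P)\geq\kappa\|\mathbf T-\mathbf P\|_2^2,\quad T\in\overline{\mathcal P}(\mathcal Z).
\label{eq:coercive}
\end{equation}
In an open neighborhood of $P$, such a bound follows from \eqref{eq:taylor}, because $\bA$ is positive definite. Outside this neighborhood, it suffices to show that $D(\cdot\|P)$ is bounded away from zero. If it were not, then by compactness it would tend to zero along a sequence in $\mathcal P(\mathcal Z)$ with a limit $T'\neq P$. This contradicts continuity and the second property in Definition~\ref{def:div} if $T'\in\mathcal P(\mathcal Z)$, and it contradicts the fourth property otherwise.

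By \eqref{eq:round} and \eqref{eq:coercive}, one fixed ball contains $\mathcal W_n(s)$ and $\mathcal E(s)$ for all $n$ and all $s\in\mathcal S$. On this ball, \eqref{eq:locD}--\eqref{eq:locq} hold, and the error in \eqref{eq:locD} is at most $L/\sqrt n$ for some constant $L$. Hence,
\begin{equation}
\mathcal E\bigl(s-L/\sqrt n\bigr)\subseteq\mathcal W_n(s)\subseteq\mathcal E\bigl(s+L/\sqrt n\bigr),\quad s\in\mathcal S.
\label{eq:sandwich}
\end{equation}

\subsubsection{Evaluation}
By \eqref{eq:integrals} and \eqref{eq:locp}, $1-\alpha_n(s/n)$ equals the integral of $\phi$ over $\mathcal W_n(s)$ up to an error $O(n^{-1/2})$. By \eqref{eq:gauss} and \eqref{eq:sandwich}, this integral lies between the two numbers $1-\Qg(s\pm L/\sqrt n)$. Since $\Qg$ is continuously differentiable on $(0,\infty)$, this proves \eqref{eq:alpha}.

Likewise, by \eqref{eq:integrals} and \eqref{eq:locq},
\begin{equation}
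\ln\beta_n(s/n)=-n\KL(P\|Q)+\ln\int_{\mathcal W_n(s)}e^{-\sqrt n\,\bc^{\tr}\bw}\dd\bw+O(1).
\end{equation}
By \eqref{eq:sandwich}, this integral lies between the corresponding integrals over $\mathcal E(s\pm L/\sqrt n)$. Slicing an ellipsoid by hyperplanes (Appendix~\ref{app:ellipsoid}) gives
\begin{equation}
\ln\int_{\mathcal E(t)}e^{-\sqrt n\,\bc^{\tr}\bw}\dd\bw=\gamma\sqrt{nt}-\frac k4\ln n+O(1)
\label{eq:laplace}
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$. For $t=s\pm L/\sqrt n$, we have $\sqrt{nt}=\sqrt{ns}+O(1)$, so the two bounds agree up to $O(1)$. This proves \eqref{eq:beta}.

\subsection{Proof of Part~1 of Theorem~\ref{thm:main}}
\label{sub:part1}
Let $s_\epsilon\triangleq\Qginv(\epsilon)>0$ and $\mathcal S\triangleq[s_\epsilon/2,2s_\epsilon]$. On $\mathcal S$, the error in \eqref{eq:alpha} is at most $C/\sqrt n$ and the derivative of $\Qg$ is at most $-m$, for constants $C,m>0$ that do not involve $Q$. Put
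\begin{equation}
s_n^{\pm}\triangleq s_\epsilon\pm\frac{C+1}{m\sqrt n}\in\mathcal S.
\end{equation}
The mean value theorem and \eqref{eq:alpha} then give
\begin{equation}
\alpha_n(s_n^+/n)<\epsilon<\alpha_n(s_n^-/n).
\label{eq:bracket}
\end{equation}
Moreover, $\sqrt{ns_n^{\pm}}=\sqrt{ns_\epsilon}+O(1)$, so by \eqref{eq:beta} there is a constant $K$ such that, for both signs,
\begin{equation}
\bigl|-\ln\beta_n(s_n^{\pm}/n)-B_n\bigr|\leq K.
\label{eq:both}
\end{equation}
Part~1 follows with $r_n=s_n^+/n$.

\subsection{Proof of Part~2 of Theorem~\ref{thm:main}}
\label{sub:part2}
If $\alpha_n(r_n)\leq\epsilon$, then $r_n>s_n^-/n$ by \eqref{eq:bracket} and the monotonicity of $\alpha_n$. Hence $\beta_n(r_n)\geq\beta_n(s_n^-/n)$, and Part~2 follows from \eqref{eq:both}.

\section{Summary and Conclusions}
\label{sec:conclusion}
We reproved the second-order expansion of \cite{HRK24} by writing both errors of a divergence test as integrals over its rescaled acceptance region. This region differs from an ellipsoid only in a layer of width $O(n^{-1/2})$, which changes the type-I error by $O(n^{-1/2})$ and the type-II error by a bounded factor.

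The argument also explains the terms of the expansion. The second-order term is determined by the extreme value of $\bc^{\tr}\bw$ on the ellipsoid. The third-order term comes from the volume $\Theta(n^{-k/4})$ of a cap of depth $n^{-1/2}$ at the extreme point. It depends only on the alphabet size, and for $k=2$ it equals the term $\frac12\ln n$ of the Neyman-Pearson test.

\appendices

\section{Proof of \eqref{eq:locp}}
\label{app:stirling}
Write $T=T^{\bw}$ and $\Delta_i=T_i-P_i=O(n^{-1/2})$. Every $nT_i$ is of order $n$, so Stirling's formula $j!=\sqrt{2\pi j}\,(j/e)^j(1+O(1/j))$ yields
\begin{equation}
p_n(\bw)=n^{(k-1)/2}\,n!\prod_{i=1}^k\frac{P_i^{nT_i}}{(nT_i)!}
=\frac{e^{-n\KL(T\|P)}}{\sqrt{(2\pi)^{k-1}T_1\cdots T_k}}\bigl(1+O(n^{-1})\bigr).
\label{eq:stirling}
\end{equation}
Sum $T_i\ln(T_i/P_i)=\Delta_i+\Delta_i^2/(2P_i)+O(n^{-3/2})$ over $i$, and use $\sum_{i=1}^k\Delta_i=0$ and \eqref{eq:round}, to get
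\begin{equation}
n\KL(T\|P)=\frac n2(\mathbf T-\mathbf P)^{\tr}\bS(\mathbf T-\mathbf P)+O(n^{-1/2})=\frac12\bw^{\tr}\bS\bw+O(n^{-1/2}).
\end{equation}
Finally, $T_1\cdots T_k=P_1\cdots P_k\,(1+O(n^{-1/2}))$, and the determinant formula for a rank-one update gives
\begin{equation}
\det\bS=\frac{1+(1-P_k)/P_k}{P_1\cdots P_{k-1}}=\frac1{P_1\cdots P_k}.
\end{equation}
Inserting these relations into \eqref{eq:stirling} proves \eqref{eq:locp}.

\section{Proof of \eqref{eq:laplace}}
\label{app:ellipsoid}
Let $x=\gamma\sqrt{nt}$. Since $\|\bA^{-1/2}\bc\|_2=\gamma$, the substitution $\bw=\sqrt t\,\bA^{-1/2}\mathbf y$ followed by an orthogonal change of coordinates gives
\begin{equation}
\int_{\mathcal E(t)}e^{-\sqrt n\,\bc^{\tr}\bw}\dd\bw=\frac{t^{(k-1)/2}}{\sqrt{\det\bA}}\int_{\|\mathbf y\|_2<1}e^{xy_1}\dd\mathbf y.
\end{equation}
The slice of the unit ball at $y_1=1-h$ is a $(k-2)$-dimensional ball of radius $\sqrt{h(2-h)}$. Denoting by $\omega$ the volume of the $(k-2)$-dimensional unit ball, with $\omega=1$ for $k=2$, we thus have
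\begin{equation}
\int_{\|\mathbf y\|_2<1}e^{xy_1}\dd\mathbf y=\omega e^x\int_0^2\bigl(h(2-h)\bigr)^{k/2-1}e^{-xh}\dd h.
\end{equation}
Now $h(2-h)\geq h$ on $[0,1]$ and $h(2-h)\leq2h$ on $[0,2]$. With $u=xh$, it follows that for $x\geq1$ the last integral lies between
\begin{equation}
x^{-k/2}\int_0^1u^{k/2-1}e^{-u}\dd u\qquad\text{and}\qquad 2^{k/2-1}x^{-k/2}\int_0^\infty u^{k/2-1}e^{-u}\dd u.
\end{equation}
The left-hand side of \eqref{eq:laplace} is therefore $x-\frac k2\ln x+O(1)=\gamma\sqrt{nt}-\frac k4\ln n+O(1)$, uniformly for $t$ in compact subsets of $(0,\infty)$.

\begin{thebibliography}{12}

\bibitem{H65}
W.~Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, pp.~369--401, 1965.

\bibitem{S62}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. 3rd Prague Conf. Inf. Theory}, 1962, pp.~689--723.

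\bibitem{T14}
V.~Y.~F. Tan, ``Asymptotic estimates in information theory with non-vanishing error probabilities,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~11, no.~1--2, pp.~1--184, 2014.

\bibitem{HRK24}
K.~V. Harsha, J.~Ravi, and T.~Koch, ``On the second-order asymptotics of the Hoeffding test and other divergence tests,'' arXiv:2403.03537, Mar. 2024.

\bibitem{GCG26}
A.~Grootveld, B.~Chen, and V.~Gandikota, ``Asymptotically optimal tests for one- and two-sample problems,'' arXiv:2601.11727, Jan. 2026.

\bibitem{HRK22}
K.~V. Harsha, J.~Ravi, and T.~Koch, ``Second-order asymptotics of Hoeffding-like hypothesis tests,'' in \emph{Proc. IEEE Inf. Theory Workshop (ITW)}, Mumbai, India, Nov. 2022; arXiv:2205.05631.

\bibitem{HRK26}
K.~V. Harsha, J.~Ravi, and T.~Koch, ``Second-order asymptotics of two-sample tests,'' arXiv:2601.09196, Jan. 2026.

\bibitem{Y72}
J.~K. Yarnold, ``Asymptotic approximations for the probability that a sum of lattice random vectors lies in a convex set,'' \emph{Ann. Math. Statist.}, vol.~43, no.~5, pp.~1566--1580, 1972.

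\bibitem{SF84}
M.~Siotani and Y.~Fujikoshi, ``Asymptotic approximations for the distributions of multinomial goodness-of-fit statistics,'' \emph{Hiroshima Math. J.}, vol.~14, pp.~115--124, 1984.

\bibitem{C02}
A.~V. Carter, ``Deficiency distance between multinomial and multivariate normal experiments,'' \emph{Ann. Statist.}, vol.~30, no.~3, pp.~708--730, 2002.

\bibitem{O21}
F.~Ouimet, ``A precise local limit theorem for the multinomial distribution and some applications,'' \emph{J. Statist. Plann. Inference}, vol.~215, pp.~218--233, 2021; arXiv:2001.08512.

\bibitem{I95}
M.~Iltis, ``Sharp asymptotics of large deviations in $\mathbb R^d$,'' \emph{J. Theoret. Probab.}, vol.~8, no.~3, pp.~501--522, 1995.

\end{thebibliography}

\end{document}
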